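# Range of validity of Fokker–Planck perturbation theory for the Lozi map

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise of amplitude $\sigma$ makes a chaotic map accessible to perturbation theory, but only for perturbations $\epsilon$ that shrink with the noise. The usual smallness criterion is $|\epsilon|\ll\sigma^2$. We prove that for the Lozi map the Fokker–Planck perturbation series converges on a disc of radius at least proportional to $\sigma$. If no periodic orbit meets the fold, the radius divided by $\sigma$ tends to infinity. At the boundary crisis we find the weak-noise form of every term in the series for the escape rate. It follows that first-order theory is asymptotically accurate exactly when $\epsilon=o(\sigma)$.

## 1. Introduction

Averages over a chaotic attractor need not be differentiable in the parameters of the map, as Ershov pointed out [2]. Noise removes this obstacle. Heninger, Lippolis and Cvitanović [1] expanded the Fokker–Planck operator of the noisy Lozi map to first order. They expected the expansion to hold for $|\epsilon|\ll\sigma^2$, found numerically that it holds about an order of magnitude further, and left higher orders to future work.

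At a fixed noise level, linear and quadratic response are now rigorously established [3–6], with constants that depend on the noise. In the weak-noise limit, Demers and Liverani [7] proved Hölder stability of the spectrum of piecewise hyperbolic maps under small random perturbations with positive weights. That result does not provide an expansion. For the noiseless Lozi map, Wormell [8] reduced convergence of the response formula to a conditional mixing conjecture.

The parameters used in [1] lie exactly at a boundary crisis. Sommerer, Ott and Grebogi [9] argued heuristically that the escape rate near a crisis is a power of $\sigma$ times a function of $\epsilon/\sigma$. Reimann [10] derived such laws for one-dimensional maps, and oscillating corrections are known for noiseless crises [11]. We know of no earlier proof of this law for a dissipative map of the plane, and no earlier determination of the range of the expansion in [1].

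Section 2 introduces the operator. In section 3 we show that the whole series converges for $|\epsilon|$ of order $\sigma$, and for typical parameters beyond every fixed multiple of $\sigma$ (Theorem 1). In section 4 we obtain the scaling law for complex $\epsilon$, with an explicit scaling function (Theorem 2). This gives the sharp range of each finite order. Section 5 contains comments, and the technical proofs are in the appendices.

Our norms are a simplified version of those of [7], and we use the spectral stability theorem of Keller and Liverani [12]. The growth estimate follows Chernov [13], and the crossing argument follows Misiurewicz [14]. Writing a change of drift as a Gaussian weight is classical; see [15] for its use in response theory. The new step, in Appendix B, shows that a *complex* weight is costly only when an orbit passes close to the fold.

## 2. The Fokker–Planck operator

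Write $p=(x,y)$ and consider the Lozi map
$$f(x,y)=(1-a|x|+by,\;x),\qquad 0<b\le\tfrac13,\quad \sqrt2\,a>2+b,\quad 2a+b\le4. \tag{1}$$
The values $a=1.85$, $b=0.3$ of [1] are included. Set
$$\lambda=\tfrac12\big(a+\sqrt{a^2+4b}\big),\quad \Lambda=\tfrac12\big(a+\sqrt{a^2-4b}\big),\quad \mu=b/\lambda,\quad x_*=1/(1-\mu).$$
Then $a=\lambda-\mu=\Lambda+b/\Lambda$. Condition (1) gives $\sqrt2<\Lambda<\lambda\le2$, $\mu<0.21$ and $1+x_*<\sqrt2\,a$.

The affine functions
$$r=x_*-x-\lambda y,\quad \hat r=x_*-x+(a-\mu)y,\quad t=1+x+\mu y,\quad u=x-\mu y-\tfrac1{1+\lambda}$$
satisfy, with $x_\pm=\max(\pm x,0)$,
$$r\circ f=\mu r+2ax_-,\qquad \hat r\circ f=\mu r+2ax_+,\qquad t\circ f=\lambda t+2-\lambda-2ax_+. \tag{2}$$
Also $u\circ f=-\lambda u$ for $x\ge0$.

The triangle $\mathcal T=\{r,\hat r,t\ge0\}$ has one vertex at $(x_*,0)$ and two with $t=0$, $x<0$, $y=\pm(1+x_*)/a$. It lies in $(-\sqrt2,\sqrt2)^2$. The concave function $t\circ f$ is nonnegative at the vertices, so $f(\mathcal T)\subset\mathcal T$.

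The perturbed, noisy dynamics is
$$p_{n+1}=f(p_n)+\epsilon g(p_n)+\sigma\xi_{n+1}.$$
The $\xi_n$ are independent standard Gaussian vectors. The real vector field $g$ is any $C^2$ field on $Q=[-\frac32,\frac32]^2$, extended to the plane with compact support. A trajectory landing at $p$ survives with probability $\chi(p)$. Here $\chi$ is $C^2$, equals 1 on $[-\sqrt2,\sqrt2]^2$ and vanishes outside $Q$. The Fokker–Planck operator on $L^2(Q)$ is
$$\mathcal Lh(p')=\frac{\chi(p')}{2\pi\sigma^2}\int h(p)\,e^{-[p'-f(p)-\epsilon g(p)]^2/2\sigma^2}\,dp .$$
Its leading eigenvalue $e^{-\gamma}$ defines the escape rate. The eigenfunction $\rho$ with $\int\rho=1$ is the stationary distribution.

We allow $\epsilon$ to be complex and put $z=\epsilon/\sigma$. Then
$$\mathcal Lh(p')=\frac{\chi(p')}{b}\,\mathbb E\big[W(\xi,p)h(p)\big]_{p=f^{-1}(p'-\sigma\xi)},\qquad W(\xi,p)=e^{z\,g(p)\cdot\xi-z^2|g(p)|^2/2}. \tag{3}$$
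Since $\mathbb EW(\xi,p)=1$ for fixed $p$, formula (3) at $\sigma=0$ gives the noiseless operator $\mathcal Ph=b^{-1}\chi\cdot h\circ f^{-1}$.

**Norms.** A *stable line* $\ell=(q,m)$ is a line $x=q+my$ with $|m|\le b/\Lambda$. For an interval $I$ let $\langle h\rangle_{\ell,I}=\int_Ih(q+my,y)\,dy$. Fix $\alpha\in(0,1)$ so small that $\sqrt2\,\Lambda^{-1}(3/b)^\alpha<1$, and put $\beta=\alpha/2$. Define
$$|h|_w=\sup|\langle h\rangle_{\ell,I}|,\qquad \|h\|_s=\sup\frac{|\langle h\rangle_{\ell,I}|}{|I|^\alpha},\qquad \|h\|_u=\sup\frac{|\langle h\rangle_{\ell,I}-\langle h\rangle_{\ell',I}|}{|\ell-\ell'|^\beta}.$$
Let $\mathcal B$ be the closure of the Lipschitz functions supported in $Q$ under $\|h\|=\max(\|h\|_s,\|h\|_u)$. Its elements are Hölder functions of $(\ell,I)$. By the Arzelà–Ascoli theorem its unit ball is relatively compact for $|\cdot|_w$.

Integration by parts along vertical lines gives $|\int\varphi h|\le C\|\varphi\|_{\rm Lip}|h|_w$. These pairings determine $h\in\mathcal B$. Indeed, if they all vanish, so do the integrals on vertical segments, hence those over parallelograms, and hence, by Hölder continuity, every $\langle h\rangle_{\ell,I}$.

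For $\sigma>0$, $\mathcal L$ maps both $\mathcal B$ and $L^2(Q)$ into $C^2$ functions supported in $Q$. It therefore has the same nonzero eigenvalues and generalized eigenspaces on both.

## 3. Perturbation theory

The strongest form of the result uses the hypothesis

**(H)** No periodic orbit of $f$ meets the fold $x=0$.

We prove in Appendix A that (H) holds for $(a,b)=(1.85,\,0.3)$. It also holds at all but countably many points of each line $b=\text{const}$, and of the line $2a+b=4$.

**Theorem 1.** *Assume (1). There are $K_0>0$, $\eta>0$ and $\vartheta<1$ with the following property. Let $K\le K_0$ or, if (H) holds, let $K>0$ be arbitrary. Then for all sufficiently small $\sigma$ and all complex $|\epsilon|<K\sigma$:*

1. *The spectrum of $\mathcal L$ outside the disc of radius $\vartheta$ is a single simple eigenvalue $e^{-\gamma}$.*
2. *Both $\gamma$ and $\rho$ are analytic in $\epsilon$.*
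3. *Let $O(\epsilon)=\sum_kO^{(k)}\epsilon^k$ denote $\gamma$, or $\int\varphi\rho$ with $\|\varphi\|_{\rm Lip}\le1$. For every $m\ge0$ and $|\epsilon|\le K\sigma/2$,*
$$\Big|O(\epsilon)-\sum_{k\le m}O^{(k)}\epsilon^k\Big|\le C_K\,\sigma^\eta\Big(\frac{|\epsilon|}{K\sigma}\Big)^{m+1}.$$

*In particular, under (H) the radius of convergence $R(\sigma)$ satisfies $R(\sigma)/\sigma\to\infty$.*

The proof rests on two propositions, established in Appendices B and C.

**Proposition 1.** *There are $\theta<1$ and $K_0>0$ such that, for $K$ as in Theorem 1, all small $\sigma\ge0$, $|z|\le K$ and $n\ge0$,*
$$|\mathcal L^nh|_w\le C_K2^n|h|_w,\qquad \|\mathcal L^nh\|\le C_K\theta^n\|h\|+C_K2^n|h|_w, \tag{4}$$
$$|(\mathcal L-\mathcal P)h|_w\le C_K\sigma^\beta\|h\|. \tag{5}$$
*The map $z\mapsto\mathcal L$ is analytic in the operator norm of $\mathcal B$.*

**Proposition 2.** *On $\mathcal B$, the operator $\mathcal P$ has the simple eigenvalue 1, and the rest of its spectrum lies in a smaller disc. The eigenvector $\rho_*$ is a probability measure on $\mathcal T$. Its integrals over segments of the line $u=0$ define a nonzero, finite, positive measure $\nu$ on that line.*

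**Proof of Theorem 1.** Choose $\vartheta\in(\theta,1)$ larger than the modulus of the rest of the spectrum of $\mathcal P$. We use the theorem of Keller and Liverani [12, Theorem 1 and Corollary 1] in the following form. Suppose that the unit ball is relatively compact for the weak norm, that $\mathcal L$ and $\mathcal P$ obey (4), and that $|(\mathcal L-\mathcal P)h|_w\le\tau\|h\|$ with $\tau$ small enough. Then:

- Outside the disc of radius $\vartheta$, $\mathcal L$ has one simple eigenvalue.
- This eigenvalue lies inside a small fixed circle about 1, on which the resolvent is uniformly bounded.
- The spectral projectors satisfy $|(\Pi-\Pi_*)h|_w\le C\tau^{\eta_0}\|h\|$, where $\eta_0=\log(\vartheta/\theta)/\log(2/\theta)$.

By (5) this applies with $\tau=C_K\sigma^\beta$. The exponent $\eta=\beta\eta_0$ does not depend on $K$. The contour integral for $\Pi$ is analytic in $z$. So are $\rho=\Pi\rho_*/\int\Pi\rho_*$ and $e^{-\gamma}=\int\mathcal L\rho$, and
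$$\|\rho\|\le C_K,\qquad |\rho-\rho_*|_w+|\gamma|\le C_K\sigma^\eta. \tag{6}$$
Thus $O(\epsilon)$ differs from a constant by at most $C_K\sigma^\eta$ on $|\epsilon|<K\sigma$. Cauchy's estimates give part 3. ∎

## 4. Results for the Lozi map at crisis

Now let $2a+b=4$, as in [1]. Then $\lambda=2$ and $\mu=b/2\le\frac16$. The orbit
$$\bar p_i=f^i(P),\qquad P=(0,x_*/2),\qquad i\in\mathbb Z,$$
lies in $\mathcal T$. It leaves the fixed point in $x>0$ along $r=0$, meets the fold at $P$, and approaches the other fixed point along the basin boundary $t=0$. Its coordinates satisfy
$$\bar x_{-j}=\tfrac13x_*\big(1-(-\tfrac12)^j\big),\qquad \bar x_1=x_*,\qquad \bar x_i<-\tfrac12\quad(i\ge2).$$

Define vectors
$$c_i=-b(1-\mu)\mu^{-i}(1,2)\ \ (i\le0),\qquad c_1=2(\mu-1,\mu),\qquad c_i=2^{2-i}(1,\mu)\ \ (i\ge2),$$
and numbers
$$s^2=\sum_i|c_i|^2,\quad v=\frac1s\sum_ic_i\cdot g(\bar p_{i-1}),\quad A=\frac{(2+\mu)(1-\mu)}{2a(1-2\mu)},\quad \kappa=1+\frac{\log2}{\log(1/\mu)}.$$

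Parametrize the line $u=0$ by $r$. The measure $\nu$ is supported in $[0,4x_*]$. The part $0\le r\le4\mu x_*$ of the line lies in $y\ge0$, so it is an image under the branch $x\ge0$. Hence $\mathcal P\rho_*=\rho_*$ gives
$$\nu([0,\mu r])=\tfrac12\nu([0,r]) \tag{7}$$
for $r\le4x_*$; this is the case $n=1$ of (12) below. We extend $\nu$ from $[0,4x_*]$ to $[0,\infty)$ by imposing (7). Since $\nu\ne0$, we have $\nu([0,r])\asymp r^{\kappa-1}$.

Let $F(x)=\mathbb E(G-x)_+$ for a standard Gaussian $G$. This function extends to an entire function, and $F''$ is the Gaussian density. Set
$$\Gamma(z,\sigma)=A\,s\,\sigma^{1-\kappa}\int_0^\infty F\Big(vz+\frac{b(1-\mu)r}{s\sigma}\Big)\,\nu(dr).$$
Then $\Gamma$ is entire in $z$, and (7) gives $\Gamma(z,\mu\sigma)=\Gamma(z,\sigma)$.

**Theorem 2.** *Let $0<b\le\frac13$ and $a=2-b/2$. There are $K_1,\delta_1>0$ with the following property. For $K\le K_1$, and for every $K$ under (H),*
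$$\gamma(\epsilon)=\sigma^\kappa\big[\Gamma(\epsilon/\sigma,\sigma)+O(\sigma^{\delta_1})\big]\qquad(\sigma\to0),$$
*uniformly for complex $|\epsilon|\le K\sigma$. Consequently, for each $k$,*
$$\gamma^{(k)}=\sigma^{\kappa-k}\Big[\frac1{k!}\,\partial_z^k\Gamma(0,\sigma)+O(\sigma^{\delta_1})\Big].$$

The proof is in Appendix D.

**Corollary.** *Suppose also that $v\neq0$. Let $E_m(\epsilon)$ be the relative error of the order-$m$ approximation to $\gamma$, for real $\epsilon$.*

1. *For small $\sigma$ and $|\epsilon|\le K\sigma/2$, with $K$ as in Theorem 2,*
$$C_K^{-1}(\epsilon/\sigma)^2\le E_1(\epsilon)\le C_K(\epsilon/\sigma)^2 .$$
*Hence $E_1\to0$ uniformly on $|\epsilon|\le\epsilon(\sigma)$ if and only if $\epsilon(\sigma)=o(\sigma)$.*
2. *Under (H), for every fixed $m$,*
$$\lim_{K\to\infty}\ \liminf_{\sigma\to0}\ \sup_{|\epsilon|\le K\sigma}E_m(\epsilon)=\infty .$$

**Proof.** On bounded real intervals, $\Gamma$ and $\partial_z^2\Gamma$ are bounded above and below by positive constants, uniformly in $\sigma$. Theorem 2 and Cauchy's estimates give $\gamma\asymp\sigma^\kappa$ and $\gamma''\asymp\sigma^{\kappa-2}$. Taylor's formula proves part 1.

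For part 2, the Taylor polynomial of $\sigma^{-\kappa}\gamma$ in $z$ has degree at most $m$ and constant term bounded below. Its maximum modulus on $\{K/2\le z\operatorname{sgn}v\le K\}$ is therefore at least a constant independent of $K$. On that interval $\Gamma\to0$ as $K\to\infty$, uniformly in $\sigma$. ∎

The main example of [1] is $b=0.3$, $g=(x^2,0)$. The positive terms in $sv$ sum to more than $x_*^2$, and the negative ones to at most $bx_*^2/4$ in modulus. Thus $v>0$, and all of the above applies. Summing the geometric series gives $\kappa\approx1.37$, $s\approx2.16$ and $v\approx1.08$.

For the variances $\sigma^2=0.1$ and $0.01$ used in [1], the scale $\sigma/v$ is about $0.29$ and $0.09$. The breakdown had been expected at $0.05$ and $0.005$. This is consistent with the extra order of magnitude observed there, although our theorems are asymptotic and do not certify those two noise levels.

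## 5. Conclusions, comments

The natural expansion parameter for the noisy Lozi map is $\epsilon/\sigma$. The series converges on that scale, and under (H) it converges beyond it. At the crisis, when $v\ne0$, no fixed truncation is accurate beyond it. The gain over the criterion $|\epsilon|\ll\sigma^2$ is a factor $1/\sigma$, which is unbounded in the weak-noise limit.

Two questions are left open:

1. We do not determine how fast $R(\sigma)/\sigma$ diverges.
2. We absorb trajectories after they have left a neighbourhood of the attractor, and $\Gamma$ does not depend on $\chi$. The numerics of [1] remove a trajectory as soon as it crosses the noiseless basin boundary. We expect that convention to change $\Gamma$ but not $\kappa$, and have not treated it.

## Appendix A. Orbits and itineraries

An *unstable segment* has slope $|dy/dx|\le1/\Lambda$, and $|V|$ denotes the length of its projection on the $x$-axis. Each branch $f_\pm(p)=(1\mp ax+by,\,x)$ maps unstable segments to unstable segments and multiplies $|V|$ by a factor in $[\Lambda,3]$. We write $Q_\delta$ for the square $Q$ enlarged by $\delta$.

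### A.1. Visits to the fold

Let $Z_n$ be the largest number of indices $j<n$ with $x_j=0$ along an orbit $p_0,\dots,p_n$ in $Q$. If $x_j=0$ then $x_{j+1}\ge\frac12$. Hence $Z_n\le(n+1)/2$.

*Under (H), $Z_n=o(n)$.* The map $f$ sends the fold to a horizontal line. The further images of that line consist of finitely many unstable pieces. So the set of points of the fold that return to it within $k$ steps is finite. By (H), an orbit visits each of these points at most once. Thus $Z_n\le C_k+n/k$ for every $k$.

*Validity of (H).* A periodic orbit with signs $w_j=\pm1$ solves
$$a\,w_jx_j=1-x_{j+1}+bx_{j-1}. \tag{8}$$
Since $a>1+b$, this periodic linear system has a unique solution, which is a rational function of $a$ and $b$.

Take $a=37/20$ and $b=3/10$. Their 2-adic absolute values are $4$ and $2$. If $M=\max_j|x_j|_2$, then (8) gives $4M\le\max(1,2M)$, so $M\le\frac14$. The right side of (8) then has 2-adic absolute value 1. Hence no $x_j$ vanishes, whatever the signs.

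It follows that no $x_j$ vanishes identically on the line $2a+b=4$. None vanishes identically on a line $b=\text{const}$ either, since $aw_jx_j\to1$ as $a\to\infty$. There are countably many periodic sign sequences, so the exceptional sets are countable.

### A.2. A boundary value problem

Fix a word $w\in\{\pm1\}^n$, a stable line $\ell=(q,m)$ with $|q|\le3$, and $|\tau|\le\frac32$. Stable lines with $|q|>2$ miss $Q$. Given a forcing $e=(e_1,\dots,e_n)$, consider
$$p_{j+1}=f_{w_j}(p_j)+e_{j+1},\qquad y_0=\tau,\qquad p_n\in\ell. \tag{9}$$
Put $m_n=m$, $k_j=aw_j+m_{j+1}$, $m_j=b/k_j$ and $q_j=x_j-m_jy_j$. Then $\Lambda\le|k_j|\le3$, and (9) becomes
$$q_j=\frac{1+e^x_{j+1}-m_{j+1}e^y_{j+1}-q_{j+1}}{k_j},\qquad y_{j+1}=m_jy_j+q_j+e^y_{j+1}.$$
The first recursion contracts backward by $1/\Lambda$, and the second forward by $b/\Lambda$. The slopes contract backward by $b/\Lambda^2<1/\Lambda$. Summing geometric series gives the following, with $C$ independent of $n$ and $w$.

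**(a)** The solution is $p_j=p_j^0(\tau)+\pi_j(e)$. The response $\pi$ is linear in $e$, independent of $\tau$, and $\max|\pi_j|\le C\max|e_j|$.

**(b)** Both components of $\partial_\tau p_j$ are at most 1 in modulus, and $\partial_\tau x_j\ne0$ for $j<n$. Moreover $|\partial_\tau y_n|=b^nJ_w$, where $J_w=\prod_j|k_j|^{-1}\le\Lambda^{-n}$.

**(c)** The point $p_0$ lies on the stable line $\ell_0=(q_0,m_0)$, which does not depend on $\tau$. Changing $\ell$ by $d$ changes $\ell_0$ by at most $C\Lambda^{-n}(1+\max|e_j|)\,d$, and $\log J_w$ by at most $Cd$.

For $m=0$, $1/J_w$ is the expansion of a horizontal segment along $w$.

### A.3. Growth

Fix $0\le\delta\le\frac1{20}$. The *children* of an unstable segment $V\subset Q_\delta$ are the nonempty sets
$$f_\pm\big(V\cap\{\pm x\ge-\delta\}\big)\cap Q_\delta .$$
Give each descendant $V'$ the weight $J$, the inverse of its total expansion. In generation $n$ let $Y_n=\sum J$ and $M_n=\sum J|V'|$.

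A segment with $|V|\le\frac1{20}$ has at most two grandchildren. If it misses the strip $|x|\le\delta$, it has at most one child. If it meets the strip, its children lie in $x>\frac14$ and have at most one child each. A longer segment has at most four grandchildren. Hence
$$Y_{n+2}\le\frac{2}{\Lambda^2}Y_n+40M_n,\qquad M_{n+2}\le M_n+6\delta Y_n. \tag{10}$$
Since $2/\Lambda^2<1$, the growth rate of this recursion tends to 1 as $\delta\to0$.

Let $\mathcal A_n$ be the set of words with $w_jx_j\ge0$ along some orbit $p_0,\dots,p_n$ in $Q$. Let $S_n=\sup_\ell\sum_{w\in\mathcal A_n}J_w$. Then
$$\limsup_n S_n^{1/n}\le1. \tag{11}$$

To see this, fix $\delta>0$ and a finite $\delta$-net of heights in $[-\frac32,\frac32]$. Given $w\in\mathcal A_n$ and its orbit, solve (9) with $e=0$, with $\ell$ the vertical line through $p_n$, and with $\tau$ the height in the net nearest to $y_0$. By (b), the solution stays within $\delta$ of the orbit. So $w$ labels a descendant of one of finitely many horizontal segments. Now use (10) and (c), and let $\delta\to0$.

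## Appendix B. Response to complex perturbations

We prove Proposition 1. By density we may take $h$ Lipschitz.

Iterate (3) and change variable from $y_n$ to $\tau$, using (b). This gives
$$\langle\mathcal L^nh\rangle_{\ell,I}=\sum_wJ_w\,\mathbb E\int_{I_w}\Psi\,h(p_0)\,d\tau,\qquad \Psi=\prod_{j=1}^n\chi(p_j)W(\xi_j,p_{j-1}). \tag{12}$$
Here $p_j$ solves (9) with $e_j=\sigma\xi_j$. The set $I_w$ is the interval of $|\tau|\le\frac32$ on which $w_jx_j\ge0$ for $j<n$ and $y_n\in I$. Its length is at most $(3/b)^n|I|$.

For a function of $\tau$ put $[\psi]=\sup|\psi|+\int|\psi'|$. Integration by parts gives
$$\Big|\int_{I'}\psi k\,d\tau\Big|\le[\psi]\sup_{I''\subset I'}\Big|\int_{I''}k\,d\tau\Big|. \tag{13}$$
We apply this with $k$ the restriction of $h$ to a stable line, or the difference of two such restrictions.

### B.1. Crude bounds

Fix $n$ and $K$, and let $\sigma\le1$. Write $|\xi|=\sum_j|\xi_j|$. Let $\Theta$ denote any bound of the form $C_{n,K}e^{C_{n,K}|\xi|}$, so that $\mathbb E\Theta<\infty$.

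Let primes refer to a second line $\ell'$ at distance $d\le1$ from $\ell$. Let $\Psi^0$ be $\Psi$ with each $p_j$ replaced by $p^0_j$. Since $g$ and $\chi$ are $C^2$,
$$[\Psi]\le\Theta,\qquad[\Psi-\Psi']\le d\,\Theta,\qquad[\Psi-\Psi^0]\le\sigma\Theta .$$
The constraints defining $I_w$ are affine in $\tau$, with slopes bounded away from zero for fixed $n$. So $I_w$ and $I'_w$ differ by at most two intervals, of length at most $d\Theta$. Therefore
$$\langle\mathcal L^nh\rangle_{\ell,I}-\langle\mathcal L^nh\rangle_{\ell',I}=\sum_wJ_w\,\mathbb E\int_{I_w\cap I'_w}\Psi\,\big(h(p_0)-h(p'_0)\big)\,d\tau+O\big(C_{n,K}\,d^\alpha\|h\|_s\big). \tag{14}$$

Equations (12)–(14) and (c) show that $\mathcal L^n$ is bounded in both norms, uniformly in $\sigma$ and $z$. The same bounds apply to the $z$-derivatives of $W$, which gives analyticity.

To get (5), take $n=1$ and compare the forcing $e_1=\sigma\xi_1$ with $e_1=0$, keeping the argument $\xi_1$ of $W$ fixed. The line $\ell_0$, the interval and the weight change by at most $\sigma\Theta$. The difference is thus at most $C_K\sigma^\beta\|h\|$, and the term with $e_1=0$ is $\mathcal P$.

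### B.2. Localizing the weight

The mean modulus of the weight in (12) can grow exponentially in $n$, at a rate of order $K^2$. We remove this growth by cancellation.

Keep $n$ fixed. By compactness there is $\delta>0$ such that every sequence $p_0,\dots,p_n$ in $Q_\delta$ with $|p_{j+1}-f(p_j)|\le4\delta$ has two properties:

- At most $Z_n$ indices $j<n$ have $|x_j|\le\delta$.
- Every word with $w_jx_j\ge-\delta$ for all $j<n$ belongs to $\mathcal A_n$.

For a word $w$, let $U$ be the interval of $\tau$ on which all $p^0_j\in Q_\delta$ and $w_jx^0_j\ge-\delta$ for $j<n$. For $\tau\in U$, the sequence $p^0_j$ is of the kind just described. So $U\neq\emptyset$ implies $w\in\mathcal A_n$.

Let $\mathcal J$ be the set of $j<n$ with $w_jx^0_j\le\delta$ somewhere on $U$. Since $x_j^0$ is affine in $\tau$, this inequality then holds at an endpoint of $U$. Hence $|\mathcal J|\le2Z_n$.

Call $\xi$ *good* if $|\xi|\le\sigma^{-1/2}$. Let $\sigma$ and $d$ be small. For good $\xi$, both $p_j$ and $p_j'$ lie within $\delta$ of $p_j^0$. The integrands in (12) and (14) then vanish outside $U$, and on $U$ the constraints with $j\notin\mathcal J$ hold automatically.

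We now make three changes to each term:

1. Discard the bad $\xi$. Restrict $\tau$ to $U$ and drop the constraints with $j\notin\mathcal J$.
2. Replace $\Psi$ by $\Psi^0$.
3. Restore the bad $\xi$ in the resulting expression.

As $\sigma\to0$, we have $\mathbb E[\Theta\mathbf 1_{\rm bad}]\to0$ and $\sigma\mathbb E\Theta\to0$. By (13), the total error in (12) is $o(1)\min(|h|_w,|I|^\alpha\|h\|_s)$. In (14) it is $o(1)\,d^\beta\|h\|_u$.

The term of the word $w$ now has the form
$$J_w\int_U d\tau\,\prod_{j=1}^n\chi(p^0_j)\ \mathbb E\big[e^{zG\cdot\xi-z^2|G|^2/2}\,\Phi_\tau(\xi)\big],\qquad G_j=g(p^0_{j-1}(\tau)).$$
Here $G$ and $\xi$ are vectors in $\mathbb R^{2n}$. The bounded function $\Phi_\tau$ contains $h$ and the remaining constraints. It depends on $\xi$ only through $p_j$ and $p_j'$ for $j\in\mathcal J^*=\mathcal J\cup\{0,n\}$.

Let $A_j$ be the linear part of $f_{w_j}$. Let $\tilde\pi_j$ equal $\pi_j(G)$ for $j\in\mathcal J^*$, and zero otherwise. Define
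$$\zeta_j=\tilde\pi_j-A_{j-1}\tilde\pi_{j-1},\qquad 1\le j\le n.$$
Then $G-\zeta$ is the forcing that generates the sequence $\pi(G)-\tilde\pi$. That sequence vanishes on $\mathcal J^*$, in particular at both ends. It is therefore the response to $G-\zeta$ for *every* terminal line. Hence $\Phi_\tau$ is invariant under translations along $G-\zeta$. For real $z$,
$$\mathbb E\big[e^{zG\cdot\xi-z^2|G|^2/2}\Phi_\tau\big]=\mathbb E\,\Phi_\tau(\xi+zG)=\mathbb E\,\Phi_\tau(\xi+z\zeta)=\mathbb E\big[e^{z\zeta\cdot\xi-z^2|\zeta|^2/2}\Phi_\tau\big].$$
The two outer expressions are entire in $z$, so they agree for complex $z$ as well.

The sequence $\zeta$ is supported on at most $4Z_n+4$ indices, which do not depend on $\tau$. By (a) and (b), $|\zeta_j|$ and $|\partial_\tau\zeta_j|$ are bounded by a constant $C_0$ independent of $n$. The new weight $\psi=e^{z\zeta\cdot\xi-z^2|\zeta|^2/2}\prod_j\chi(p^0_j)$ therefore satisfies
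$$\mathbb E[\psi]\le B_n:=C_K\,n\,e^{c(K)(Z_n+1)},\qquad c(K)=4\log\mathbb E\,e^{C_0K|\xi_1|+C_0^2K^2/2}. \tag{15}$$
Note that $c(K)\to0$ as $K\to0$.

### B.3. The inequalities

Apply (13) for each $\xi$, and then (15). For the weak norm this gives
$$|\mathcal L^nh|_w\le\big(B_nS_n+o(1)\big)|h|_w .$$

Next let $|I|\le\delta'$, with $\delta'$ small depending on $n$. For small $\sigma$, all noisy orbits that contribute to (12) with good $\xi$ stay within $\delta$ of one another, because $f^{-1}$ is Lipschitz. Their words can differ only at the at most $Z_n$ indices where a fixed one of them has $|x_j|\le\delta$. So at most $2^{Z_n}$ words contribute with good $\xi$, and
$$\frac{|\langle\mathcal L^nh\rangle_{\ell,I}|}{|I|^\alpha}\le\Big(B_n2^{Z_n}\Lambda^{-n}(3/b)^{\alpha n}+o(1)\Big)\|h\|_s .$$

For $d\le\delta'$, equation (14) and (c) give
$$\frac{|\langle\mathcal L^nh\rangle_{\ell,I}-\langle\mathcal L^nh\rangle_{\ell',I}|}{d^\beta}\le\Big(CB_nS_n\Lambda^{-\beta n}+C_{n,K}\,\delta'^{\,\alpha-\beta}+o(1)\Big)\|h\| .$$
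When $|I|>\delta'$ or $d>\delta'$, the corresponding quotient is at most $C_{n,K,\delta'}|h|_w$.

Fix $\theta$ with $\max\{\sqrt2\Lambda^{-1}(3/b)^\alpha,\Lambda^{-\beta}\}<\theta<1$. By A.1, $\limsup B_n^{1/n}$ is at most $e^{c(K)/2}$ in general. Under (H) it equals 1 for every $K$. Take $K_0$ small and use (11). Choosing first $n$ large, then $\delta'$ small, then $\sigma$ small, we obtain
$$|\mathcal L^nh|_w\le2^n|h|_w,\qquad\|\mathcal L^nh\|\le\theta^n\|h\|+C_K|h|_w$$
for one value of $n$. Iterating, and using the one-step bounds of B.1, gives (4). ∎

## Appendix C. The noiseless operator

We prove Proposition 2. Fix a Lipschitz function $\varphi$. For an unstable segment $V\subset\mathcal T$ of positive length, let $\varphi_n(V)$ be the average of $\varphi\circ f^n$ over $V$.

**Step 1: nearby segments.** Let $V,V'\subset\mathcal T$ be unstable segments over the same $x$-interval, whose heights and slopes differ by at most $d$. Let $H_n$ be the best constant in
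$$\Big|\int\big(\varphi\circ f^n|_V-\varphi\circ f^n|_{V'}\big)dx\Big|\le H_nd .$$
Cut both segments at $x=0$. On each side, the expansion factors and the endpoints of the projected images differ by at most $bd$. Over the common part of the images, heights and slopes differ by at most $bd/\Lambda$. Thus
$$H_{n+1}\le(2b/\Lambda^2)H_n+C\sup|\varphi| .$$
Since $2b/\Lambda^2<1$, we get $\sup_nH_n<\infty$.

**Step 2: crossing.** Use the descendants of A.3 with $\delta=0$. Inside $\mathcal T$ no mass is lost, and (10) gives $Y_k\le C|V|$ for large $k$. So at least half the mass of $f^kV$ lies on descendants longer than some fixed $\delta_0>0$.

If a segment has at most two grandchildren of positive length, one of them is longer by a factor at least $\Lambda^2/2>1$. Hence, within a bounded number of steps, each long descendant produces a segment with at least three such grandchildren. That segment crosses the fold, and so does one of its children.

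This child contains a point $(x,0)$ with $x\ge\frac12$, where $u>0.08$. It also contains a point of the fold, where $u<-0.018$. It therefore spans the strip $|u|\le0.01$. Inside $Q$ this strip lies in $x>0$, where $(u,r)\mapsto(-\lambda u,\mu r)$. The part of the child with $|u|\le0.01\lambda^{-i}$ thus spans the strip again after $i$ steps, now with $r\le C\mu^i$.

Consequently, for each $j\ge0$ there is $\omega_j>0$ with the following property. For every $V$ and all large $k$, the image under $f^k$ of the uniform measure on $V$ is a finite convex combination of uniform measures on unstable segments. In this combination, a weight $\omega_j$ is carried by segments spanning the strip with $r\le C\mu^j$.

**Step 3: mixing.** Put $D=\sup_{V,V'}\limsup_n|\varphi_n(V)-\varphi_n(V')|$. Steps 1 and 2 give $D\le\omega_jC\mu^j+(1-\omega_j)D$, so $D\le C\mu^j$ for all $j$. Thus $D=0$. Approximating by step functions, we get $\int h\,\varphi\circ f^n\to0$ for every $h\in L^1(\mathcal T)$ with $\int h=0$.

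**Step 4: almost every orbit leaves $Q$ or enters $\mathcal T$.** Consider an orbit that does neither.

- If $r\ge0$ at some time, then by (2) $r,\hat r\ge0$ from then on. So $t<0$ from then on, which in $Q$ forces $x<0$.
- If $r<0$ at all times, then (2) gives $r\to0$ and $x_-\to0$. If $x<0$ infinitely often, the orbit accumulates at $(0,x_*/\lambda)$. The second image of that point has $x=(1-\lambda)x_*<0$, contradicting $x_-\to0$.

In both cases the orbit eventually follows one affine branch. Being bounded, it lies on the stable line of that branch. Such orbits form a null set.

**Step 5: the spectrum.** For Lipschitz $h$ let $\iota(h)=\lim_n\int\mathcal P^nh$. By Steps 3 and 4, $\iota(h)=0$ implies $\int\varphi\,\mathcal P^nh\to0$ for all Lipschitz $\varphi$.

By (4) and Hennion's theorem [16], the essential spectral radius of $\mathcal P$ is at most $\theta$. Let $\Pi_*$ be the finite-rank projector onto the eigenvalues of modulus at least 1. The pairings with $\varphi$ separate points of $\mathcal B$. So $\iota(h)=0$ implies $\mathcal P^n\Pi_*h\to0$, which forces $\Pi_*h=0$.

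Take a Lipschitz probability density $h_0$ supported in $\mathcal T$. Then $\iota(h_0)=1$ and $\iota(\mathcal Ph_0-h_0)=0$. Hence the range of $\Pi_*$ is spanned by the fixed vector $\rho_*=\Pi_*h_0=\lim\mathcal P^nh_0$, and $\int\rho_*=1$.

As a limit of nonnegative functions supported in $\mathcal T$, $\rho_*$ is a probability measure on $\mathcal T$ and $\nu$ is positive. Step 2 with $j=0$ gives $\rho_*\{|u|\le d\}\ge100\,\omega_0d$ for small $d$. The integral of $\rho_*$ over the stable line $u=\text{const}$ is continuous in $u$. Letting $d\to0$ shows that $\nu\ne0$. ∎

## Appendix D. The escape rate

We prove Theorem 2. First let $z$ be real, with $|z|<K$ and $K$ as in Theorem 1. Then $\rho$ is a probability density, since it is a limit of normalized iterates of $h_0$. A trajectory started with law $\rho$ has sub-probability law $e^{-\gamma i}\rho$ after $i$ steps.

Put $L=\log(1/\sigma)$ and $e_i=p_i-f(p_{i-1})$. Constants may depend on $K$. *Negligible* means smaller than every power of $\sigma$. Call a path *quiet* if $|e_i|\le\sigma L$ at every step. Over $O(L^3)$ steps, paths that are not quiet have negligible probability.

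Substitution in (2) shows that whenever $f(p)$ lies in $x\ge0$,
$$t(f^2p)=\omega(x)+b(1-\mu)r,\qquad \omega(x)=2a\big((1-\mu)|x|+\mu x\big). \tag{16}$$
The function $\omega$ is convex, and $\omega(x)\ge c|x|$ with $c>0$.

### D.1. Escaping paths pass near $P$

Start with law $\rho$ and run $n=\lfloor L^3\rfloor$ steps. By (2), a quiet path has $r,\hat r\ge-C\sigma L$ after time $n/4$. In particular, $\rho\{r<-\sigma L^2\}$ is negligible.

Long stays in $x<0$ are also negligible. While $x<0$,
$$2^{-k}t_k=t_0+\sigma\sum_{i\le k}2^{-i}(1,\mu)\cdot\xi_i+O(\sigma).$$
Remaining in $Q\cap\{x<0\}$ for $\lceil3L\rceil$ steps confines this Gaussian sum, whose variance is at least $\frac14$, to an interval of bounded length. That has probability at most $1-c$ from any starting point. A stay of $n/2$ steps is therefore negligible.

Consider a quiet path killed at step $n$. Let $m<n$ be the last time with $x_m\ge0$; we may assume $m>n/2$. The point $p_n$ is at a fixed distance from $\mathcal T$, so $t_n<0$. Since $t_{i+1}=2t_i+O(\sigma L)$ for $m<i<n$, we must have $t_{m+1}\le C\sigma L$. On the other hand, the computation giving (16) yields
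$$t_{m+1}=\omega(x_{m-1})+b(1-\mu)r_{m-1}+O(\sigma L).$$
Together with $r_{m-1}\ge-C\sigma L$, this implies $|p_{m-1}-P|\le C\sigma L$.

Say that a *passage* occurs at time $i$ if $|p_i-P|\le\sigma L^2$. Let $D_j$ be the event of a passage at time 0, with $x_i<0$ for $2\le i<j$, and killing at step $j$. Decomposing according to $m$ gives, up to negligible terms,
$$e^{-\gamma(n-1)}(1-e^{-\gamma})=\sum_{2\le j\le n/2+1}e^{-\gamma(n-j)}\,\mathbb P_\rho(D_j).$$
Let $D$ be the union of these $D_j$. By (6),
$$\gamma=\big(1+O(\sigma^\eta L^3)\big)\mathbb P_\rho(D)+\text{negligible}. \tag{17}$$

### D.2. Following the orbit of $P$

Put $\delta=\frac12\min\{\eta,\beta(\kappa-1)/2\}$, which does not depend on $K$. Choose integers $N$ and $k$ with
$$\mu^N\asymp\sigma^{1-\delta},\qquad 2^k\asymp\sigma^{-1/2}.$$
Start the trajectory with law $\rho$ at time $-N$. This multiplies the probability of $D$ by $e^{-\gamma N}$, so (17) remains valid.

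A quiet path with a passage at time 0 satisfies
$$|p_i-\bar p_i|\le C\sigma^\delta L^2\qquad(-N\le i\le k). \tag{18}$$
This follows by induction in both directions, since $\bar x_i$ is bounded away from zero for $i\ne0$. Going backward, the path follows the branch $x>0$, and errors grow by $1/\mu$ per step. Going forward from time 2, it follows the branch $x<0$, and errors grow by 2 per step. In particular, no killing occurs in this window.

If $t_k<-\sigma L^2$, the path stays in $x<0$ and is killed within $O(L)$ further steps. If $t_k>\sigma L^2$, it stays near $\mathcal T$ until it returns to $x\ge0$. So, up to negligible terms, $\mathbb P(D)$ lies between the probabilities of the events
$$E_\pm=\{\text{quiet on }[-N,k],\ \text{passage at }0,\ t_k<\pm\sigma L^2\}$$
for the dynamics without killing.

By (18), replacing $g(p_{i-1})$ by $g(\bar p_{i-1})$ changes the Gaussian path density on $E_\pm$ by a factor $1+O(\sigma^\delta L^4)$. We make this replacement. The $e_i$ are now independent of each other and of $p_{-N}$, with means $\sigma zg(\bar p_{i-1})$.

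### D.3. The Gaussian integral

Let $(u,r)$ be the coordinates of $p_{-N}$. Along the itinerary just found, (2) and (16) give
$$2^{2-k}t_k=\omega(x_0)+b(1-\mu)\mu^Nr+\sum_{i=1-N}^kc_i\cdot e_i .$$
Here $x_0$ is affine in $(u,r)$, and $|\partial_ux_0|=2^{N+1}/(2+\mu)$.

Fix a quiet $e$ and set
$$H_\pm=-\sum_{i=1-N}^k c_i\cdot e_i\pm2^{2-k}\sigma L^2=O(\sigma L).$$
The initial points with $r\ge-\sigma L^2$ that produce $E_\pm$ form the convex set
$$\Omega_\pm=\{r\ge-\sigma L^2,\ \ \omega(x_0)+b(1-\mu)\mu^Nr<H_\pm\}.$$
Indeed, these inequalities put the end of the affine orbit within $C\sigma L$ of $P$. The estimate behind (18) then shows that the affine orbit is the true path.

On $\Omega_\pm$, the coordinate $u$ ranges over an interval of length $O(2^{-N}\sigma L)$, and $|u|\le C\sigma^{(\kappa-1)/2}$. Slice $\Omega_\pm$ by the stable lines $u=\text{const}$, noting that $dx\,dy=du\,dy$. Each slice is an interval.

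By (6) and the Hölder norms of $\rho_*$, the integral of $\rho$ over a slice equals the $\nu$-measure of the same $r$-interval, up to
$$O(\sigma^\eta+|u|^\beta)=O(\sigma^{2\delta}).$$
These intervals lie in $r\le C\sigma^\delta L$, where $\nu$ agrees with its extension.

The set $\{\omega<H\}$ has length $H_+(1-\mu)/(a(1-2\mu))$, where $H_+$ here is the positive part. Fubini's theorem therefore gives
$$\rho(\Omega_\pm)=A\,2^{-N}\!\int\max\big\{H_\pm-b(1-\mu)\mu^Nr,\,0\big\}\,\nu(dr)+O\big(2^{-N}\sigma^{1+2\delta}L\big).$$

Now average over $e$. Up to an error $O(\sigma^{3/2}L^2)$ in mean, $H_\pm$ equals $\sigma s(G-vz)$ with $G$ a standard Gaussian. By (7), the main term becomes, up to a negligible tail,
$$A\,s\,\sigma\,2^{-N}\!\int_0^\infty F\Big(vz+\frac{b(1-\mu)\mu^Nr}{s\sigma}\Big)\nu(dr)=\sigma^\kappa\,\Gamma(z,\sigma).$$
Since $2^{-N}\sigma\asymp\sigma^{\kappa-\delta(\kappa-1)}$ and $\kappa-1<\frac12$, the additive errors are $O(\sigma^{\kappa+\delta})$. With (17) and the change of density in D.2, we conclude that
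$$\big|\sigma^{-\kappa}\gamma(\sigma z)-\Gamma(z,\sigma)\big|\le C_K\sigma^{\delta/2}\qquad(-K<z<K). \tag{19}$$

### D.4. Complex perturbations

By Theorem 1, the function in (19) is analytic in $|z|<K$ and bounded there by $C_K\sigma^{-\kappa}$. Apply the two-constants theorem [17] in the upper and lower half-discs. It bounds the function by
$$C_K\,\sigma^{(1-\varpi)\delta/2-\varpi\kappa},$$
where $\varpi$ is the harmonic measure of the semicircle as seen from $z$.

There is $c>0$, independent of $K$, such that this exponent is at least $\delta/4$ for $|z|\le cK$. Theorem 2 follows with $\delta_1=\delta/4$ and $K_1=cK_0$. Under (H), $K$ is arbitrary. The formula for $\gamma^{(k)}$ follows from Cauchy's estimates. ∎
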